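# Asymptotic stability of NLS ground states with internal modes: a short proof by mass balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bambusi's theorem: ground states of the translation invariant nonlinear Schrödinger equation in $\mathbb R^3$ are asymptotically stable in $H^1$, for any number of internal modes, under the Fermi Golden Rule. We never derive a damping term for the internal modes. By Plancherel's theorem, resonant monomials with large $L^2_t$ norm would radiate a large mass, and orbital stability forbids this.

## 1. Introduction

Consider
$$\psi_t=i\Delta\psi+i\beta'(|\psi|^2)\psi,\qquad x\in\mathbb R^3.\tag{1}$$
Here $\beta$ is real and smooth, $\beta(0)=\beta'(0)=0$, and $|\beta^{(k)}(s)|\le C_k\langle s\rangle^{1+\alpha-k}$ for some $\alpha<2$. Fix $E>0$ and assume the following.

**(H1)** For $\mathcal E$ near $E$ there is a smooth family $b_{\mathcal E}$ of positive radial Schwartz solutions of $-\Delta b+\mathcal Eb=\beta'(b^2)b$. We write $b=b_E$.

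**(H2)** $\frac{d}{d\mathcal E}\|b_{\mathcal E}\|_2^2>0$.

**(H3)** The kernel of $L_-=-\Delta+E-\beta'(b^2)$ is spanned by $b$. The kernel of $L_+=L_--2\beta''(b^2)b^2$ is spanned by the $\partial_jb$.

In real and imaginary parts, the linearization at $e^{iEt}b$ is $L(u_1,u_2)=(L_-u_2,-L_+u_1)$. Its essential spectrum is $\pm i[E,\infty)$.

**(H4)** The nonzero eigenvalues of $L$, with multiplicity, are $\pm i\omega_j$ with $0<\omega_1\le\dots\le\omega_K<E$. Moreover $\omega\cdot\mu\ne E$ for all $\mu\in\mathbb N_0^K$.

**(H5)** The points $\pm iE$ are not resonances of $L$.

**(H6)** The Fermi Golden Rule, inequality (7) below, holds.

**Theorem 1.** *Assume (H1)–(H6) and let $v_0\in\mathbb R^3$. Suppose that $\inf_{\theta,y}\|\psi_0-e^{i\theta}e^{iv_0\cdot x/2}b(x-y)\|_{H^1}$ is small enough. Then the solution with datum $\psi_0$ is global, and there are $E_+$, $v_+$, $\psi_+\in H^1$ and $C^1$ functions $\theta(t)$, $y(t)$ such that, as $t\to+\infty$,*
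$$\big\|\psi(t)-e^{i\theta(t)}e^{iv_+\cdot x/2}b_{E_+}(x-y(t))-e^{it\Delta}\psi_+\big\|_{H^1}\to0,$$
$$\dot y\to v_+,\qquad\dot\theta\to E_+-|v_+|^2/4 .$$

This contains the main theorem of Bambusi [B, Theorem 2.2], which assumes $\alpha<2/3$ and a stronger nonresonance condition in (H4). In his notation, take $\mathcal E(t)=E_+$, $v(t)=-v_+$, $q^4=-\theta$, $\mathbf q=y$, $y^4=0$ and $\mathbf y=0$. Section 7 checks that his Fermi Golden Rule implies ours. As in the proof in [B], the smallness threshold depends on the reference soliton. By a finite covering it is uniform on compact sets of parameters $(E,v_0)$ where the hypotheses hold.

### Previous proofs

The role of the Fermi Golden Rule goes back to Sigal [Si], Buslaev–Perelman [BP] and Soffer–Weinstein [SW]. Gang–Weinstein [GW] treated degenerate modes. Bambusi [B] and, independently, Cuccagna [C3] treated (1) with arbitrarily many modes, building on [BC, C2]. Both use a Darboux theorem and Birkhoff normal forms with nonsmooth changes of variables.

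The simplest proof I know is that of Cuccagna–Maeda [CM]. It replaces these changes of variables by an approximate solution, the *refined profile*, and it also allows $\alpha=2$. However, it assumes that the eigenvalues and eigenfunctions depend smoothly on $\mathcal E$, and that $\omega\cdot\mu\ne\omega_j$ for $|\mu|\ge2$. Its Golden Rule is a linear independence condition, stated through wave operators.

All these proofs extract damping from the dynamics of the internal modes. This requires three further steps:

- symplectically adapted coordinates, so that an energy identity has the right cancellations;
- a second splitting of the radiation, using outgoing resolvents and decay estimates for their evolution;
- a bootstrap coupling the modes and the radiation.

### What is new

The proof below has none of these steps, and needs none of the extra hypotheses of [CM].

Write the solution as a profile, depending on mode amplitudes $z$, plus radiation $\eta$. The radiation is driven by finitely many monomials in $z$. Let $\mathcal W$ be their norm in $L^2(0,T)$, and let $\eta^0$ be the response of the time independent linearized equation to this source. For perturbations of size $\epsilon$ we prove
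$$\|\eta^0(T)\|_2^2\lesssim\epsilon^2+\epsilon\mathcal W+\epsilon^{1/2}\mathcal W^2,\qquad\qquad\mathcal W\lesssim\|\eta^0(T)\|_2+\epsilon .$$
The first inequality holds because $\eta^0$ gains almost the same mass as $\eta$, which is small by orbital stability. The second is Plancherel's theorem. Together they give $\mathcal W\lesssim\epsilon$.

Since no cancellation is needed, we can use one fixed spectral projection throughout. The profile has to satisfy no orthogonality condition, and it comes from a single surjectivity statement with no case distinctions.

The idea of using a profile is from [CM]. Lemma 4 follows Beceanu's method [Be] (see also [NS]) and is proved here in full. Balancing mode energy against radiation is a classical heuristic; see for example [PKA]. In one dimension, internal modes are controlled through their coupling to the radiation by virial arguments [KMM].

## 2. Preliminaries and the Fermi Golden Rule

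### Notation

Galilean transformations preserve the form of the conclusion of Theorem 1. So we may assume $v_0=0$ and $\|\psi_0-b\|_{H^1}\le\epsilon$. Implicit constants never depend on $\epsilon$ or on time.

From now on $\psi$ takes values in $\mathbb R^2$, and multiplication by $i$ is written $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. The letter $i$ refers to the complexification, on which $\langle u,v\rangle=\int u\cdot\bar v$. Equation (1) reads
$$\dot\psi=X(\psi):=J(\Delta\psi+f(\psi)),\qquad f(u)=\beta'(|u|^2)u .$$
We have $Df(0)=0$, $D^2f(0)=0$ and $|D^3f(u)|\lesssim1+|u|^2$.

For $a=(a_0,\mathbf a)\in\mathbb R^4$ put $A_a=a_0J-\mathbf a\cdot\nabla$, so that $e^{A_a}u=e^{a_0J}u(\cdot-\mathbf a)$. For $p$ near $p_*=(E,0)$, the solitons
$$Q_p=e^{J\mathbf p\cdot x/2}(b_{\mathcal E},0),\qquad\mathcal E=p_0-|\mathbf p|^2/4,$$
satisfy $X(Q_p)=A_pQ_p$. Put $Q=Q_{p_*}$ and
$$H=\operatorname{diag}(L_+,L_-),\qquad B(u,v)=\langle Hu,v\rangle,\qquad L_0=J(\Delta-E).$$
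Then $L=-JH=L_0+JDf(Q)$, and $e^{tL}$ preserves $B$.

The mass and momentum $\mathcal P(u)=(\|u\|_2^2,\langle\nabla u,Ju\rangle)$ satisfy $\mathcal P(Q_p)=\|b_{\mathcal E}\|_2^2\,(1,\mathbf p/2)$. By (H2),
$$p\mapsto\mathcal P(Q_p)\ \text{ is a diffeomorphism near }p_*.\tag{2}$$

For $|\lambda|<E$ let $P_\lambda$ be the Riesz projection of $L$ at $-i\lambda$; it is zero if this point is not an eigenvalue. Put $P_d=\sum_\lambda P_\lambda$ and $P_c=1-P_d$.

Let $\rho=\langle x\rangle^{-3}$, $\Sigma^k=\rho H^k$, $L^2_+=\rho L^2$ and $L^2_-=\rho^{-1}L^2$. Then $L^2_+\subset L^{6/5}$, $L^6\subset L^2_-$, and $X:\Sigma^4\to\Sigma^2$ is smooth.

### Quoted results

We use three standard results.

1. Equation (1) is locally well posed in $H^1$, with energy, mass and momentum conserved. Solutions lie in $L^2_{\rm loc}W^{1,6}$ and continue as long as their $H^1$ norm stays bounded [Ca, Chapter 4].

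2. If $\dot u=J\Delta u+F$, then $\|u\|_{L^\infty L^2\cap L^2L^6}\lesssim\|u(0)\|_2+\|F\|_{L^2L^{6/5}}$ [KT].

3. Since $L$ has a rapidly decaying potential, no embedded eigenvalues, and thresholds that are neither eigenvalues nor resonances, $\|e^{tL}P_c\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$. See [Sc, Theorem 46 of the arXiv version], and also [C1].

The group $e^{tL}$ is bounded on $L^2$ for $|t|\le1$, so the third result gives
$$\|e^{tL}P_c\|_{L^2_+\to L^2_-}\lesssim\langle t\rangle^{-3/2}.\tag{3}$$
This time independent estimate is also taken from the literature in [B].

The next lemma is classical [W1, W2, GSS]. We include the argument because we make no assumption on the Morse index of $L_+$.

**Lemma 2.**

(a) *$\operatorname{Ran}P_0$ has dimension 8. It is spanned by the $A_aQ$ and the derivatives $\partial_pQ$ of $Q_p$ at $p_*$.*

(b) *$B(u,u)\asymp\|u\|_{H^1}^2$ on $\ker P_0$. In particular the nonzero eigenvalues of $L$ are semisimple.*

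(c) *If $|\lambda|<E$ and $F\in\Sigma^2$, then $F=(L+i\lambda)u+P_\lambda F$ for a unique $u\in\Sigma^4$ with $P_\lambda u=0$. The ranges of $P_d$ and $P_d^*$ consist of Schwartz functions.*

(d) *For small $\epsilon$ the solution is global, and $\sup_t\inf_a\|\psi(t)-e^{A_a}Q\|_{H^1}\lesssim\epsilon$.*

*Proof.* (a) By (H3), $\ker L$ is spanned by the $A_aQ$. Differentiating $X(Q_p)=A_pQ_p$ gives $L(\partial_pQ\,a)=A_aQ$. The differential $d\mathcal P(Q)$ is pairing with elements of $J\ker H$, so it vanishes on $\operatorname{Ran}L$. By (2), no nonzero $\partial_pQ\,a$ lies in $\operatorname{Ran}L$. So the Jordan chains stop at length two.

(b) Since $b>0$, we have $L_-\ge0$. Let $\pi$ be the orthogonal projection onto $b^\perp$, and consider $T_\kappa=\pi L_+\pi+\kappa^2L_-^{-1}$ on $b^\perp$. Its spectrum below $E$ is discrete. It is positive for large $\kappa$, because $L_-+\kappa^2L_-^{-1}\ge2\kappa$.

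If $T_0$ had negative spectrum, continuity would give $\kappa>0$ and $u\ne0$ with $T_\kappa u=0$. Then $(u,-L_+u/\kappa)$ would be an eigenvector of $L$ with eigenvalue $\kappa$, contradicting (H4). Hence $B\ge0$ on $Q^\perp$.

If $u\perp Q$ and $B(u,u)=0$, then $Hu=cQ$. So $u+c(\partial_{\mathcal E}b,0)\in\ker H\subset Q^\perp$, and (H2) forces $c=0$. By weak compactness, $B$ is therefore coercive on every closed subspace of $H^1\cap Q^\perp$ that meets $\ker H$ trivially. This applies to $H^1\cap\ker P_0$, since $\ker P_0\subset\operatorname{Ran}L\subset Q^\perp$.

(c) There is a unique such $u\in H^2$, and
$$u=(L_0+i\lambda)^{-1}(F-P_\lambda F-JDf(Q)u).$$
The inverse here is a smooth Fourier multiplier of order $-2$, and $Df(Q)$ is Schwartz. So $u\in\Sigma^4$. Iterating this argument with arbitrary weights shows that the generalized eigenfunctions of $L$, and of $L^*=-JLJ^{-1}$, are Schwartz.

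(d) While $\psi$ is near the orbit, write $\psi=e^{A_a}(Q+u)$ with $u\perp\ker H$. Conservation of mass gives $|\langle u,Q\rangle|\lesssim\epsilon+\|u\|_2^2$. The conserved action $\frac12\int(|\nabla\psi|^2+E|\psi|^2-\beta(|\psi|^2))$ has a critical point at $Q$ with Hessian $B$. Coercivity on $(Q,\ker H)^\perp$ gives $\|u\|_{H^1}^2\lesssim\epsilon^2+\|u\|_{H^1}^3$, and the claim follows by continuity. ∎

Choose independent eigenfunctions with $L\xi_j=-i\omega_j\xi_j$, $1\le j\le K$. Then
$$\iota(a,a',c)=A_aQ+\partial_pQ\,a'+\sum_j(c_j\xi_j+\bar c_j\bar\xi_j)$$
is an isomorphism from $\mathbb R^4\times\mathbb R^4\times\mathbb C^K$ onto the real part of $\operatorname{Ran}P_d$. If $K=0$, delete $z$ below and put $W=0$.

### The spectral density

For $u,v\in\Sigma^2$ and $\tau\in\mathbb R$ let
$$\Gamma_\tau(u,v)=\int_{\mathbb R}e^{i\tau t}B(e^{tL}P_cu,P_cv)\,dt,\qquad\Gamma_\tau(u)=\Gamma_\tau(u,u).$$
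By (3) the integrand is in $L^1$, so $\Gamma_\tau(u,v)$ is bounded and continuous in $\tau$. The group $e^{tL}$ is unitary on $(P_cH^1,B)$, and $\Gamma_\tau(u)\,d\tau/2\pi$ is the spectral measure of $iL$ at $P_cu$. Using this, and integrating by parts,
$$\Gamma_\tau(u)\ge0,\qquad\qquad\Gamma_\tau(Lu,v)=-i\tau\,\Gamma_\tau(u,v)\quad(u\in\Sigma^4).\tag{4}$$

### Monomials

For $z\in\mathbb C^K$ and $m=(\mu,\nu)$ write $z^m=z^\mu\bar z^\nu$. This monomial has *frequency* $\lambda_m=\omega\cdot(\mu-\nu)$ and *weight* $\omega\cdot(\mu+\nu)\ge|\lambda_m|$. By (H4) it is either *light* (weight $<E$) or *heavy* (weight $>E$).

A heavy monomial is *minimal* if all its proper divisors are light. Let $\mathcal M$ index the minimal monomials, and put
$$W(z)=\sum_{m\in\mathcal M}|z^m|.$$
Let $r$ be the least integer with $r\omega_1>E$. Minimal monomials have degree between $2$ and $r$. A minimal monomial with $\lambda_m>E$ has $\nu=0$, because its divisor $z^\mu$ is heavy. For $|z|\le1$,
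$$|z|^r\lesssim W(z),\qquad\text{and every nonminimal heavy monomial is }O(|z|W(z)).\tag{5}$$

### The Golden Rule

An *expansion* is a pair of holomorphic polynomials
$$h(z)=\sum_jz_j\xi_j+\sum_{|\mu|\ge2}z^\mu h_\mu,\qquad Y_j(z)=-i\omega_jz_j+\sum_{|\mu|\ge2,\ \omega\cdot\mu=\omega_j}Y_{j\mu}z^\mu,$$
with $h_\mu\in\Sigma^4$, such that the formal power series
$$Lh+J\sum_{k\ge2}\frac1{k!}D^kf(Q)(h,\dots,h)-Dh\,Y=:\sum_\mu z^\mu G_\mu\tag{6}$$
contains no light monomial.

Expansions exist. Indeed, $G_\mu$ equals $(L+i\omega\cdot\mu)h_\mu-\sum_jY_{j\mu}\xi_j$ plus terms determined in lower degrees, so Lemma 2(c) lets us cancel the light coefficients recursively.

Hypothesis **(H6)** is that, for some expansion, some $c>0$ and all small $z$,
$$\sum_{\lambda>E}\Gamma_\lambda\Big(\sum_{z^\mu\text{ minimal},\ \omega\cdot\mu=\lambda}z^\mu G_\mu\Big)\ge c\,W(z)^2.\tag{7}$$

For example, if $2\omega_1>E$, take $h=\sum z_j\xi_j$. The source is then $\frac12JD^2f(Q)(h,h)$, and (7) is the usual second order condition.

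If there is no relation $\omega\cdot\mu=\omega_j$ with $|\mu|\ge2$, then (7) does not depend on the expansion. In that case the light $h_\mu$ are unique, and by (4) the heavy ones do not contribute.

## 3. The profile

We look for a real function $\Phi(p,z)\in\Sigma^4$ and velocities $\Theta(p,z)=(\Lambda,\Pi,Z)\in\mathbb R^4\times\mathbb R^4\times\mathbb C^K$. They are to be polynomial in $(z,\bar z)$ and smooth in $p$ near $p_*$. With $D_z$ the real differential, put
$$\iota_{p,z}(a,a',c)=A_a\Phi+\partial_p\Phi\,a'+D_z\Phi\,c,\qquad R=X(\Phi)-\iota_{p,z}\Theta .$$

Call $\Theta$ *admissible* if $\Lambda$ and $\Pi$ contain only monomials of frequency $0$, and $Z_j$ only monomials of frequency $\omega_j$. Equivalently, the coefficient of each $z^m$ in $\iota\Theta$ lies in the generalized eigenspace of $L$ at $-i\lambda_m$.

**Lemma 3.** *There are such $\Phi$ and admissible $\Theta$ with*
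$$\Phi(p,0)=Q_p,\quad\Theta(p,0)=(p,0,0),\quad\iota_{p_*,0}=\iota,\quad Z_j(p_*,z)=-i\omega_jz_j+O(|z|^2),$$
$$R=\sum_{m\in\mathcal M}z^mG_m+O_{\Sigma^2}\big((|p-p_*|+|z|)\,W(z)\big).\tag{8}$$
*The $G_m\in\Sigma^2$ are constant, and $G_{(\mu,0)}$ is the coefficient $G_\mu$ in (7).*

*Proof.* Let $(h,Y)$ be the expansion in (H6). We construct the homogeneous parts $U_n=(\Phi_n,\Theta_n)$ of degree $n\le r$ by induction, with two requirements:

- the degree $n$ Taylor part $R_n$ of $R$ has no light monomial;
- for $n\ge1$, the holomorphic part of $U_n(p_*)$ is the degree $n$ part of $(h,0,0,Y)$.

Start with $U_0=(Q_p,p,0,0)$, so that $R_0=0$. Admissibility forces $\Lambda_1=\Pi_1=0$. With $\mathcal L_p=DX(Q_p)-A_p$ we have
$$R_1=\mathcal L_p\Phi_1-D_z\Phi_1Z_1,$$
and, for $n\ge2$,
$$R_n=\mathcal L_p\Phi_n-D_z\Phi_nZ_1-A_{\Lambda_n}Q_p-\partial_pQ_p\Pi_n-D_z\Phi_1Z_n+(\text{terms determined by }U_0,\dots,U_{n-1}).$$

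At $p_*$ take $\Phi_1=\sum(z_j\xi_j+\bar z_j\bar\xi_j)$ and $Z_1=(-i\omega_jz_j)_j$, so that $R_1(p_*)=0$. For every $n\ge1$, the derivative of $R_n$ with respect to $U_n$ at $p_*$ is then
$$\Big(\sum_mz^m\phi_m,\ \Theta\Big)\longmapsto\sum_mz^m(L+i\lambda_m)\phi_m-\iota\Theta.\tag{9}$$
This operator acts on each monomial separately. A light monomial has $|\lambda_m|<E$. So by Lemma 2(c), *the light coefficients of (9) can be prescribed arbitrarily in $\Sigma^2$*, with $\Theta$ admissible. The solution given by Lemma 2(c) respects complex conjugation, so real data have real solutions.

Let $n\ge2$. We first solve at $p=p_*$. Fix the holomorphic part of $U_n(p_*)$ as required, and the antiholomorphic part of $\Phi_n(p_*)$ by conjugation. By admissibility, $\Lambda-p$, $\Pi$ and $\bar Z$ contain no holomorphic monomial. Hence the holomorphic part of $R_n(p_*)$ is exactly the degree $n$ part of (6), which has no light monomial. The same holds for the antiholomorphic part, as $R$ is real. Since $R_n$ is affine in $U_n$, we can use (9) to cancel the light mixed monomials.

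Thus, for each $n\ge1$, the equation "light part of $R_n=0$" has a solution at $p_*$, and its derivative in $U_n$ there is a surjection between Hilbert spaces. The implicit function theorem continues this solution smoothly in $p$. This completes the induction.

The Taylor polynomial of $R$ of degree $r$ now contains only heavy monomials. Taylor's formula and (5) give (8), where $G_m$ is the coefficient of $z^m$ at $p_*$. ∎

## 4. The equations

The map $(q,p,z;\psi)\mapsto P_d(e^{-A_q}\psi-\Phi(p,z))$ is smooth for $\psi\in H^{-1}$, because $e^{-A_q}$ can be moved onto the Schwartz functions in $\operatorname{Ran}P_d^*$. Its derivative in $(q,p,z)$ at $(0,p_*,0;Q)$ is $-\iota$. Also $\psi\in CH^1\cap C^1H^{-1}$. So Lemma 2(d) and the implicit function theorem give $C^1$ functions $q,p,z$ on $[0,\infty)$ such that
$$\psi=e^{A_q}(\Phi(p,z)+\eta),\qquad P_d\eta=0,\qquad|p-p_*|+|z|+\|\eta\|_{H^1}\lesssim\epsilon.\tag{10}$$

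Put $\gamma=\dot q-p_*$ and $d=(\dot q,\dot p,\dot z)-\Theta(p,z)$. Substituting (10) into (1) gives
$$\dot\eta+\iota_{p,z}d=(L-A_\gamma)\eta+R+N,\qquad N=J\int_0^1[Df(\Phi+s\eta)-Df(Q)]\eta\,ds.\tag{11}$$

By Sobolev's inequality, $|\Phi-Q|+|\nabla(\Phi-Q)|\lesssim\epsilon\rho$. The bounds on $f$ then give
$$|N|\lesssim k|\eta|,\qquad|\nabla N|\lesssim k(|\eta|+|\nabla\eta|),\qquad k=\epsilon\rho+\rho|\eta|+|\eta|^2+|\eta|^4 .$$
By (10), $\|k\|_{3/2}\lesssim\epsilon$. Hence
$$\|N\|_{6/5}\lesssim\epsilon\|\eta\|_6,\qquad\|N\|_{W^{1,6/5}}\lesssim\epsilon\|\eta\|_{W^{1,6}}.$$

Apply $P_d$ to (11). We have $P_d\dot\eta=P_dL\eta=0$ and $\iota_{p,z}=\iota+O_{\Sigma^2}(\epsilon)$. Therefore $|d|\lesssim(|\gamma|+\epsilon)\|\eta\|_6+W$. Since $|\gamma|\le|d|+C\epsilon$ and $\|\eta\|_6\lesssim\epsilon$, we obtain
$$|d|\lesssim W+\epsilon\|\eta\|_6,\qquad|\gamma|\lesssim\epsilon.\tag{12}$$

It is convenient to modify $L$ on $\operatorname{Ran}P_d$. Write
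$$LP_c-P_d=L_0+V,\qquad V=JDf(Q)-(L+1)P_d .$$
Both $V$ and $[\nabla,V]$ are bounded from $L^2_-$ to $L^2_+$. The group $e^{t(L_0+V)}=e^{tL}P_c+e^{-t}P_d$ satisfies the bound (3) for $t\ge0$.

Now apply $P_c$ to (11). The result is
$$\dot\eta=(L_0+V-A_\gamma)\eta+G+F,\qquad G=\sum_{m\in\mathcal M}z^mP_cG_m,\tag{13}$$
where
$$F=P_dA_\gamma\eta+(P_cR-G)+P_cN-P_c(\iota_{p,z}-\iota)d .$$
By (8), (12) and the bound on $N$,
$$\|F\|_{W^{1,6/5}}\lesssim\epsilon\,(W+\|\eta\|_{W^{1,6}}).\tag{14}$$

## 5. Upper bound on the radiated mass

Fix $T>0$. All time norms are taken over $[0,T]$, and constants do not depend on $T$. Put
$$\mathcal Y_\pm=L^2_tL^2_\pm,\qquad(IG)(t)=\int_0^te^{(t-s)(L_0+V)}G(s)\,ds .$$
By (3) and Young's inequality, $I:\mathcal Y_+\to\mathcal Y_-$ is bounded.

**Lemma 4.** *Let $u\in C([0,T];L^2)$ solve $\dot u=(L_0+V-A_\gamma)u+G+F$, for arbitrary $G\in\mathcal Y_+$ and $F\in L^2L^{6/5}$. Suppose $|\gamma(t)|\le\delta$ with $\delta$ small, and put $D=\|u(0)\|_2+\|F\|_{L^2L^{6/5}}$. Then*
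$$\|u-IG\|_{\mathcal Y_-}\lesssim D+\delta^{1/2}\|G\|_{\mathcal Y_+},\qquad\|u\|_{L^2L^6}\lesssim D+\|G\|_{\mathcal Y_+}.$$

*Proof.* The propagator of $L_0-A_\gamma$ is $U_\gamma(t,s)=e^{-A_a}e^{(t-s)L_0}$, where $a=\int_s^t\gamma$. It obeys the free Strichartz estimates, because translations and phase rotations are $L^p$ isometries that commute with the free flow. Let $I_\gamma$ be its Duhamel operator, and $I_0$ the one for $\gamma=0$. Then
$$u=U_\gamma(\cdot,0)u(0)+I_\gamma(Vu+G+F).\tag{15}$$

We compare $I_\gamma$ with $I_0$. Let $\sigma=t-s>0$, so that $|a|\le\delta\sigma$. The kernel of $U_\gamma(t,s)$ is that of $U_0(t,s)$, which has size $(4\pi\sigma)^{-3/2}$, times a rotation by the angle
$$-a_0+\frac{|x-x'+\mathbf a|^2-|x-x'|^2}{4\sigma}=O\big(\delta(\sigma+|x|+|x'|)\big).$$
Using unitarity or the weighted Hilbert–Schmidt norm, we get
$$\|U_\gamma(t,s)-U_0(t,s)\|_{L^2_+\to L^2_-}\lesssim\min\{1,\ \sigma^{-3/2},\ \delta(1+\sigma)\sigma^{-3/2}\}.$$
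The right side has integral $O(\delta^{1/2})$ over $\sigma>0$. Hence $\|I_\gamma-I_0\|_{\mathcal Y_+\to\mathcal Y_-}\lesssim\delta^{1/2}$.

Rewrite (15) as
$$(1-I_0V)u=I_0G+w,\qquad w=U_\gamma(\cdot,0)u(0)+I_\gamma F+(I_\gamma-I_0)(Vu+G).$$
Duhamel's formula gives $(1+IV)I_0=I$, and so $(1+IV)(1-I_0V)=1$. Thus $u-IG=(1+IV)w$, and
$$\|u-IG\|_{\mathcal Y_-}\lesssim D+\delta^{1/2}\big(\|u-IG\|_{\mathcal Y_-}+\|G\|_{\mathcal Y_+}\big).$$
For small $\delta$ this gives the first estimate. The second follows from the first, (15) and the Strichartz estimates. ∎

Return to (13), and put
$$\mathcal W=\|W(z)\|_{L^2(0,T)},\qquad\eta^0(t)=(IG)(t)=\int_0^te^{(t-s)L}G(s)\,ds .$$
Apply Lemma 4 to $\eta$. Then apply it to $\nabla\eta$, with sources $\nabla G+[\nabla,V]\eta$ and $\nabla F$. By (14),
$$\|\eta\|_{L^2W^{1,6}}\lesssim\epsilon+\mathcal W+\epsilon\|\eta\|_{L^2W^{1,6}}.$$
The left side is finite, so the last term can be absorbed. Using also the first estimate of Lemma 4, we get
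$$\|\eta\|_{L^2W^{1,6}}\lesssim\epsilon+\mathcal W,\qquad\|\eta-\eta^0\|_{\mathcal Y_-}\lesssim\epsilon+\epsilon^{1/2}\mathcal W.\tag{16}$$

So $\eta$ and $\eta^0$ are close in a local norm. This suffices to compare their masses, because mass is produced locally. Indeed, $L_0$ and $A_\gamma$ are skew, so
$$\tfrac12\tfrac d{dt}\|\eta\|_2^2=\langle V\eta+G+F,\eta\rangle,\qquad\tfrac12\tfrac d{dt}\|\eta^0\|_2^2=\langle V\eta^0+G,\eta^0\rangle .$$
Subtracting and integrating,
$$\|\eta^0(T)\|_2^2\lesssim\|\eta(T)\|_2^2+\|\eta-\eta^0\|_{\mathcal Y_-}\big(\|\eta\|_{\mathcal Y_-}+\|\eta^0\|_{\mathcal Y_-}+\|G\|_{\mathcal Y_+}\big)+\|F\|_{L^2L^{6/5}}\|\eta\|_{L^2L^6}.$$
By (10), (14) and (16),
$$\|\eta^0(T)\|_2^2\lesssim\epsilon^2+\epsilon\mathcal W+\epsilon^{1/2}\mathcal W^2.\tag{17}$$

## 6. Lower bound on the radiated mass, and conclusion

**Lemma 5.** *For small $\epsilon$, we have $\mathcal W\lesssim\|\eta^0(T)\|_2+\epsilon$.*

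*Proof.* Write $\hat u(\tau)=\int_0^Te^{i\tau t}u(t)\,dt$. Let $\lambda$ range over the finitely many frequencies of minimal monomials. Let $\zeta_\lambda(t)$ be the vector of the $z(t)^m$ with $m\in\mathcal M$ and $\lambda_m=\lambda$.

*Step 1: $\hat\zeta_\lambda$ is concentrated near $\lambda$.* Minimal monomials have degree at least two, so
$$\tfrac d{dt}z^m=D_z(z^m)Z+O(\epsilon|d|).$$
Each term of $D_z(z^m)Z$ arises by replacing a factor $z_j$ or $\bar z_j$ by a monomial of the same frequency. That monomial has weight at least $\omega_j$. So each term is heavy and has frequency $\lambda_m$.

At a cost $O(\epsilon W)$ we may therefore set $p=p_*$ and discard the nonminimal terms. The linear part of $Z$ then gives $-i\lambda_mz^m$, and all other terms have higher degree than $z^m$. Hence
$$\dot\zeta_\lambda=(-i\lambda+M_\lambda)\zeta_\lambda+e_\lambda,$$
where $M_\lambda$ is a constant *nilpotent* matrix. By (12) and (16), $\|e_\lambda\|_{L^2}\lesssim\epsilon(\epsilon+\mathcal W)$.

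Integration by parts gives
$$\big(i(\tau-\lambda)+M_\lambda\big)\hat\zeta_\lambda(\tau)=\big[e^{i\tau t}\zeta_\lambda(t)\big]_0^T-\hat e_\lambda(\tau).$$
The boundary term is $O(\epsilon)$. For any $\delta>0$ and $|\tau-\lambda|>\delta$, the matrix on the left has an inverse of norm at most $C_\delta/|\tau-\lambda|$. Therefore
$$\int_{|\tau-\lambda|>\delta}|\hat\zeta_\lambda|^2\,d\tau\le C_\delta\,\epsilon^2(1+\mathcal W^2).\tag{18}$$

*Step 2: Plancherel.* By Lemma 2(c), $g_m=L^{-1}P_cG_m\in P_c\Sigma^4$. Put
$$S_\lambda(t)=\sum_{m\in\mathcal M,\ \lambda_m=\lambda}z(t)^mg_m,\qquad u=L^{-1}\eta^0(T)=\int_0^Te^{(T-t)L}\sum_\lambda S_\lambda(t)\,dt .$$
Since $L^{-1}P_c:L^2\to H^1$ is bounded, $B(u,u)\lesssim\|\eta^0(T)\|_2^2$. On the other hand,
$$\begin{aligned}B(u,u)&=\sum_{m,m'}\int_0^T\!\!\int_0^Tz(t)^m\,\overline{z(t')^{m'}}\,B(e^{(t'-t)L}g_m,g_{m'})\,dt\,dt'\\&=\frac1{2\pi}\int_{\mathbb R}\Gamma_\tau\Big(\sum_\lambda\hat S_\lambda(\tau)\Big)d\tau.\end{aligned}\tag{19}$$

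*Step 3: the Golden Rule.* Take $\delta$ so small that the windows $|\tau-\lambda|\le\delta$ are disjoint. The form $\Gamma_\tau$ is nonnegative and continuous in $\tau$. So in the window around $\lambda$,
$$\Gamma_\tau\Big(\sum_{\lambda'}\hat S_{\lambda'}\Big)\ge\tfrac12\Gamma_\lambda(\hat S_\lambda)-\kappa(\delta)|\hat\zeta_\lambda|^2-C\sum_{\lambda'\ne\lambda}|\hat\zeta_{\lambda'}|^2,$$
where $\kappa(\delta)\to0$ as $\delta\to0$.

The integrand in (19) is nonnegative, so we may keep only the windows with $\lambda>E$. The terms with $\lambda'\ne\lambda$ are controlled by (18). So is the error made by extending the integral of $\Gamma_\lambda(\hat S_\lambda)$ to all of $\mathbb R$. Applying Plancherel again,
$$B(u,u)\ge\frac12\int_0^T\sum_{\lambda>E}\Gamma_\lambda(S_\lambda(t))\,dt-C\kappa(\delta)\mathcal W^2-C_\delta\,\epsilon^2(1+\mathcal W^2).$$

For $\lambda>E$ only holomorphic monomials occur in $S_\lambda$. By (4), $\Gamma_\lambda(S_\lambda)$ is $\lambda^{-2}$ times the corresponding term of (7). So the first term on the right is at least $c'\mathcal W^2$ with $c'>0$. Choosing first $\delta$ and then $\epsilon$ small proves the lemma. ∎

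**Proof of Theorem 1.** By Lemma 5 and (17),
$$\mathcal W^2\lesssim\epsilon^2+\epsilon\mathcal W+\epsilon^{1/2}\mathcal W^2 .$$
Hence $\mathcal W\lesssim\epsilon$, uniformly in $T$. With (16),
$$\|W(z)\|_{L^2(0,\infty)}+\|\eta\|_{L^2(0,\infty;W^{1,6})}\lesssim\epsilon .$$

*The modes decay.* By (5), $|z|^r\in L^2(0,\infty)$. By (12), $\dot z$ is bounded. So $z(t)\to0$.

*The radiation scatters.* By (13), $\chi=e^{A_q}\eta$ solves
$$\dot\chi=J\Delta\chi+e^{A_q}(V\eta+G+F).$$
The source lies in $L^2(0,\infty;W^{1,6/5})$. By the Strichartz estimates, $e^{-tJ\Delta}\chi(t)$ converges in $H^1$ to some $\psi_+$. Free $H^1$ waves tend to zero in $L^6$, so $\|\eta(t)\|_6\to0$.

*The parameters converge.* Conservation of mass and momentum gives
$$\mathcal P(\psi_0)=\mathcal P(\Phi)+\mathcal P(\eta)+O(\|\eta\|_6)=\mathcal P(Q_{p(t)})+\mathcal P(\psi_+)+o(1).$$
By (2), $p(t)$ has a limit $p_+=(p_{+,0},v_+)$. By (12), $d\to0$, so $\dot q\to\Lambda(p_+,0)=p_+$.

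Now (10) gives
$$\psi(t)=e^{A_{q(t)}}Q_{p_+}+e^{tJ\Delta}\psi_++o_{H^1}(1).$$
This is the assertion, with $y=\mathbf q$, $\theta=q_0-v_+\cdot\mathbf q/2$ and $E_+=p_{+,0}-|v_+|^2/4$. ∎

## 7. Bambusi's Golden Rule implies (H6)

This section is not used in the proof of Theorem 1. The hypothesis in [B, §6.2] is phrased in normal form coordinates, and we recall them only to translate it.

After a boost to velocity zero, those coordinates are a map
$$\Psi(z,\phi_c)=Q+\sum_j(z_j\xi_j+\bar z_j\bar\xi_j)+\phi_c+\text{higher order terms},\qquad\phi_c\in\operatorname{Ran}P_c .$$
It has Taylor expansions of every order on Schwartz functions. It carries the reduced vector field to $X$, modulo the symmetry directions. If $(Z(z),g(z))$ is the reduced vector field at $\phi_c=0$, then at those points
$$X(\Psi)=A_{\Lambda(z)}\Psi+D_z\Psi\,Z(z)+D_{\phi_c}\Psi\,g(z).\tag{20}$$
By the definition of normal form [B, Definition 5.1], up to degree $r$ the component $Z_j$ contains only monomials of frequency $\omega_j$, and $g$ only monomials with $|\lambda_m|\ge E$.

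Let $\sum z^\mu g_\mu$ be the holomorphic part of $g$, and let $F_\lambda$ be the complex conjugate of $\sum_{\omega\cdot\mu=\lambda,\ |\mu|\le2r}z^\mu g_\mu$. Bambusi's hypothesis is that, for small $z$,
$$\sum_{\lambda>E}\lambda^2\operatorname{Im}\big\langle(L-i\lambda+0)^{-1}F_\lambda,\,JF_\lambda\big\rangle\gtrsim\sum_{\omega\cdot\mu>E,\ |\mu|\le2r}|z^\mu|^2.\tag{21}$$

**The quadratic forms agree.** For Schwartz $F=P_cF$ we have $JF=HL^{-1}F$. The spectral theorem gives
$$\operatorname{Im}\big\langle(L-i\lambda+0)^{-1}F,JF\big\rangle=\operatorname{Im}\frac1{2\pi}\int\frac{\Gamma_\tau(F)\,d\tau}{\tau(\tau+\lambda+i0)}=\frac{\Gamma_{-\lambda}(F)}{2\lambda}=\frac{\Gamma_\lambda(\bar F)}{2\lambda}.$$
By (5), nonminimal monomials contribute only $O(|z|W^2)$ to (21). So (21) implies (7) with $g_\mu$ in place of $G_\mu$.

**The minimal $g_\mu$ come from an expansion.** Let $Q+h$, $p_*+\ell$ and $Y$ be the holomorphic parts of the Taylor series of $\Psi(z,0)$, $\Lambda$ and $Z$. Since $D_{\phi_c}\Psi=1+O(z)$, identity (20) gives, up to degree $r$,
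$$X(Q+h)-A_{p_*+\ell}(Q+h)-Dh\,Y=\sum_{z^\mu\text{ minimal}}z^\mu g_\mu+\text{nonminimal heavy terms}.\tag{22}$$
If $\ell=0$, the left side is (6), and we are done.

In general, the terms of degree at most one show that $\ell=O(|z|^2)$. Solve $Ds\,Y=\ell$ for a formal series $s(z)=O(|z|^2)$ with values in $\mathbb C^4$. This can be done recursively, since $\omega\cdot\mu>0$ for $\mu\ne0$.

Define $Q+\tilde h=e^{A_{s(z)}}(Q+h)$ as a formal series. Since $X$ commutes with the symmetries, the series (6) for $(\tilde h,Y)$ equals $e^{A_{s(z)}}$ applied to the left side of (22). This changes the right side of (22) only by nonminimal heavy terms. So $(\tilde h,Y)$, truncated at degree $r$, is an expansion with $G_\mu=g_\mu$ for all minimal $z^\mu$. Hence (H6) holds. ∎
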